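# Optional projections of semimartingales: characteristics without immersion, and their exact range under immersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb F\subset\mathbb G$ be filtrations and let $X$ be a special $\mathbb G$-semimartingale. Bielecki, Jakubowski, Jeanblanc and Niewęgłowski computed the characteristics of the $\mathbb F$-optional projection of $X$. They assumed immersion, predictable representation by a single martingale, square integrability and absolutely continuous characteristics. We replace these assumptions by a local $H^1$ condition on $X$ and separability of the small filtration. Under immersion, we then determine exactly which processes are projections of a semimartingale with prescribed $\mathbb G$-characteristics. Their volatility and integrated jump quantiles must be dominated by the predictable projections of the corresponding $\mathbb G$-quantities. Apart from the drift and the initial value, there is no other constraint.

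## 1. Previous results and what is new

The main theorem of [1, §4] computes the characteristics of $Y={}^oX$, where $X=X_0+M+A$. Its hypotheses include the following:

- $\mathbb F$ is *immersed* in $\mathbb G$, that is, every $\mathbb F$-martingale is a $\mathbb G$-martingale;
- one square integrable martingale $Z$ has the predictable representation property in $\mathbb F$;
- $M$ is square integrable, $A$ has integrable variation on bounded intervals, and $\mathcal G_0$ is trivial;
- the characteristics of $X$ are absolutely continuous.

Section 6 of [1] asks whether immersion can be dropped, and whether weak predictable representation suffices. It also asks whether equal $\mathbb G$-characteristics force equal $\mathbb F$-characteristics.

Without immersion, projections are computed in filtering theory [2–5], with predictable jumps in [6], and for enlargements of Brownian filtrations in [7]. Those computations use a given observation or enlargement structure. Projection identities under immersion are in [8, 9]. For $\mathbb F$-adapted $X$, formulas under integrability conditions are in [1, 5, 14].

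In one period, Strassen's theorem [10] describes the possible laws of conditional means. Strack and Yang [11] describe them when the conditioning signal must be independent of a given variable: they are the mean-preserving contractions of the law induced by the quantile signal.

This paper proves three results.

1. **Theorem 1** gives all three characteristics of ${}^oX$ without immersion, representation assumptions or absolute continuity. The shape of its formulas comes from filtering theory, and the contribution is their generality. In particular, no integrability is required of the $\mathbb G$-drifts of $\mathbb F$-martingales. When a continuous $\mathbb F$-martingale is not a $\mathbb G$-semimartingale, its contribution is given as a limit rather than in closed form.
2. **Theorem 2** is the main new result. Under immersion, it characterizes all projections compatible with given $\mathbb G$-characteristics, which may be random, singular and have predictable jumps. The case of a single jump at a fixed time corresponds to the theorem of Strack and Yang. I know of no earlier continuous-time result of this kind.
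3. **Proposition 3** treats $\mathbb F$-adapted $X$ with no hypotheses at all.

Together these answer the three questions of [1]. Section 6 shows that several of the remaining hypotheses cannot be dropped.

## 2. Statements

We work on a complete space $(\Omega,\mathcal A,P)$. Filtrations satisfy the usual conditions and semimartingales are real valued. We use the standard theory in [16, 17].

The projections ${}^o(\cdot)$, ${}^p(\cdot)$ and $(\cdot)^p$ are always taken onto $\mathbb F$. We write $\mathcal P(\mathbb F)$ for the predictable $\sigma$-field, and $\tilde{\mathcal P}(\mathbb F)$ for its product with the Borel sets of a mark space. For a random measure $\mu$, put $M_\mu=P(d\omega)\mu(\omega;dt,dz)$. Finally, $X^*_t=\sup_{s\le t}|X_s|$.

The *triple* of a special semimartingale $X=X_0+M+A$ is $(A,C,\nu)$, where $C=\langle X^c\rangle$ and $\nu$ compensates the jump measure $\mu^X$. The truncated first characteristic is $B=A-(x1_{|x|>1})*\nu$.

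**The class $\mathcal H$.** A special $\mathbb G$-semimartingale is in $\mathcal H$ if there are $\mathbb F$-stopping times $T_n\uparrow\infty$ with
$$E\big[|X_0|+[M]_{T_n}^{1/2}+\operatorname{Var}(A)_{T_n}\big]<\infty. \tag{2.1}$$
Every process covered by the main theorem of [1] is in $\mathcal H$.

**Compensators.** Let $V$ have finite variation, with $V_0=0$. Let $V'$ be $\mathbb F$-predictable of finite variation, with $V'_0=0$. We write $V^p=V'$ if there are $\mathbb F$-stopping times $T_n\uparrow\infty$ such that, for every bounded $\mathbb F$-predictable $k$, the variables $(k\cdot V)_{T_n}$ and $(k\cdot V')_{T_n}$ are integrable with equal means.

Such a $V'$ is unique: test with the sign of the difference of two candidates. It is the usual dual predictable projection when $\operatorname{Var}(V)$ is $\mathbb F$-locally integrable. The wider definition is needed because an $\mathbb F$-Brownian motion can have a $\mathbb G$-drift $\int\gamma\,dt$ with $E[|\gamma_t|\mid\mathcal F_t]=\infty$ [13, §3.2].

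### 2.1 Formulas without immersion

A *frame* for $\mathbb F$ consists of two objects.

- **(F1)** A countable family $(N^i)$ of pairwise strongly orthogonal continuous $\mathbb F$-local martingales, null at $0$. Every continuous $\mathbb F$-local martingale strongly orthogonal to all of them must be constant in time.
- **(F2)** An $\mathbb F$-optional, $\tilde{\mathcal P}(\mathbb F)$-$\sigma$-finite random measure $\mu=\sum_{t\in D_\mu}\delta_{(t,\beta_t)}$ with marks in a standard Borel space $\mathcal Z$. Every $\mathbb F$-local martingale must have jumps $\psi(\cdot,\beta)1_{D_\mu}+\psi^01_{D_\mu^c}$ for some $\mathbb F$-predictable $\psi,\psi^0$.

If $Z$ has the weak predictable representation property, then $(Z^c,\mu^Z)$ is a frame. By Lemma 4, a frame exists whenever $L^1(\mathcal F_\infty)$ is separable. A frame depends on neither $X$ nor $\mathbb G$.

Let $\lambda$ and $\lambda^{\mathbb G}$ be the compensators of $\mu$ in $\mathbb F$ and $\mathbb G$, and put $a_t=\lambda(\{t\}\times\mathcal Z)$.

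**Theorem 1.** *Let $\mathbb F\subset\mathbb G$ be arbitrary and $X\in\mathcal H$. Then $Y={}^oX$ exists and is a special $\mathbb F$-semimartingale. Its triple $(A^Y,C^Y,\nu^Y)$ is as follows.*

**(a)** $A^Y=A^p$.

**(b)** *Let $N$ be a continuous $\mathbb F$-local martingale with $N_0=0$. If $N$ is a $\mathbb G$-semimartingale with drift $\Gamma$, then the following compensator exists, and*
$$\langle Y^c,N\rangle=\big(\langle X^c,N-\Gamma\rangle+X_-\cdot\Gamma\big)^p. \tag{2.2}$$
*Without any assumption on $N$, stop $X$ and $N$ at any member $T$ of a suitable $\mathbb F$-localizing sequence. Then, along deterministic partitions of $[0,t]$ with mesh tending to zero,*
$$\langle Y^c,N\rangle_{t\wedge T}=L^1\text{-}\lim\sum_jE\Big[\Delta_jX\,\Delta_jN+X_{t_j}E[\Delta_jN\mid\mathcal G_{t_j}]\ \Big|\ \mathcal F_{t_j}\Big], \tag{2.3}$$
*where $\Delta_j$ is the increment over $[t_j,t_{j+1}]$. For any frame,*
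$$C^Y=\sum_i(h^i)^2\cdot\langle N^i\rangle,\qquad h^i=\frac{d\langle Y^c,N^i\rangle}{d\langle N^i\rangle}.$$

**(c)** *For any frame, the following are well defined:*
$$w=M_\mu[\Delta X\mid\tilde{\mathcal P}(\mathbb G)],\qquad U=M_{\lambda^{\mathbb G}}\big[X_--{}^p(X_-)+w\mid\tilde{\mathcal P}(\mathbb F)\big],$$
$$U^0_t=\frac{1_{\{a_t<1\}}}{1-a_t}\Big(\Delta A^p_t-\int U(t,z)\,\lambda(\{t\},dz)\Big).$$
*For every Borel $g\ge0$ with $g(0)=0$,*
$$g*\nu^Y_t=g(U)*\lambda_t+\sum_{s\le t}(1-a_s)\,g(U^0_s). \tag{2.4}$$

The function $w$ is the mean jump of $X$ given the $\mathbb G$-past and the mark. It is determined by the joint $\mathbb G$-compensator of the marks and the jumps of $X$.

To recover [1], note that immersion gives $\Gamma=0$ and $\lambda^{\mathbb G}=\lambda$, and the term $X_--{}^p(X_-)$ drops out. Under the hypotheses of [1], the martingale part of $Y$ is $h\cdot Z$ for some $h$. Parts (b) and (c) then read $\langle X^c,Z^c\rangle^p=h\cdot\langle Z^c\rangle$ and $U=hz$. Since $\langle M,Z\rangle^{\mathbb G}=\langle X^c,Z^c\rangle+(zw)*\lambda$, we get $(\langle M,Z\rangle^{\mathbb G})^p=h\cdot\langle Z\rangle$. This is their formula for $h$.

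### 2.2 The exact range under immersion

Let $K$ be a measure on $\mathbb R\setminus\{0\}$ that integrates $x^2\wedge|x|$, and let $\pi$ be a probability on $\mathbb R$ with finite mean. Define
$$Q_K^\pm(v)=\inf\{b\ge0:K(\pm x>b)\le v\},\qquad \Phi^\pm(K,u)=\int_0^uQ^\pm_K(v)\,dv\quad(u>0),$$
$$Q_\pi(v)=\inf\{b\in\mathbb R:\pi(x>b)\le v\},\qquad \Phi(\pi,u)=\int_0^uQ_\pi(v)\,dv\quad(0<u\le1).$$

Let $X\in\mathcal H$ have triple $(A,C,\nu)$, and now let $Y$ be *any* special $\mathbb F$-semimartingale. Choose an $\mathbb F$-predictable increasing process $\Lambda$, null at $0$, and $\mathbb F$-predictable $c^Y,K^Y$ such that
$$C^Y=c^Y\cdot\Lambda,\qquad \nu^Y=K^Y_t(dy)\,d\Lambda_t.$$
One choice is $\Lambda=C^Y+(y^2\wedge|y|)*\nu^Y$. Put $m=P\otimes d\Lambda$ and $J=\{\Delta\Lambda>0\}$.

By the predictable Lebesgue decomposition, there are a $\mathbb G$-predictable set $R$ with $m(R^c)=0$ and $\mathbb G$-predictable $c,K$ such that
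$$1_R\cdot C=c\cdot\Lambda,\qquad 1_R\,\nu=K_t(dx)\,d\Lambda_t.$$
We choose versions of $K$ and $K^Y$ that integrate $x^2\wedge|x|$ everywhere. Let $\pi_t$ be $\nu(\{t\},\cdot)$ completed to a probability by an atom at $0$. Define $\pi_t^Y$ in the same way.

An *extension* is a space $\Omega\times\Omega'$ with a probability $P(d\omega)P_\omega(d\omega')$ and a filtration $\tilde{\mathbb G}\supset\mathbb G$ in which $\mathbb G$ is immersed. On an extension, $\mathcal H$ refers to the pair $\mathbb F\subset\tilde{\mathbb G}$.

**Theorem 2.** *Suppose that $\mathbb F$ is immersed in $\mathbb G$. The following are equivalent.*

**(I)** *On some extension there is $\tilde X\in\mathcal H$ with initial value $X_0$, triple $(A,C,\nu)$, and ${}^o\tilde X=Y$.*

**(II)** *We have $Y_0=E[X_0\mid\mathcal F_0]$ and $A^Y=A^p$, and $m$-almost everywhere*
$$\sqrt{c^Y}\le{}^p\big(\sqrt c\,\big), \tag{2.5}$$
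$$\Phi^\pm(K^Y,u)\le{}^p\big(\Phi^\pm(K,u)\big)\quad\text{off }J,\text{ for all rational }u>0, \tag{2.6}$$
$$\Phi(\pi^Y,u)\le{}^p\big(\Phi(\pi,u)\big)\quad\text{on }J,\text{ for all rational }u\in(0,1). \tag{2.7}$$

*In particular, (II) holds for $Y={}^oX$.*

No frame or separability is needed here. The sharp bounds average volatilities and jump quantiles, rather than variances and Lévy measures.

**Example.** Let $X$ be a compensated counting process with intensity $\theta$, and take $\Lambda_t=t$. Then $\Phi^+(K,u)=u\wedge\theta$. Suppose $\theta$ is $0$ or $2$ with equal probability, independently of $\mathcal F_\infty$. Then (2.6) reads $\Phi^+(K^Y,u)\le(u\wedge2)/2$, so no projection has a jump larger than $1/2$. Yet the dual predictable projection of $\nu$ is $\delta_1(dx)\,dt$, as for a standard Poisson process.

### 2.3 Adapted processes

**Proposition 3.** *Let $\mathbb F\subset\mathbb G$ be arbitrary, and let $X$ be any $\mathbb F$-adapted $\mathbb G$-semimartingale with characteristics $(B,C,\nu)$. Then $B^p$ exists, and the $\mathbb F$-characteristics of $X$ are $(B^p,C,\nu^p)$.*

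So for adapted processes the last question of [1] has a positive answer.

For projections the answer is negative. Let $\mathbb G$ be generated by independent Brownian motions $W,W'$, and let $\mathbb F$ be generated by $W$. The processes $W+\int W\,ds$ and $W'+\int W\,ds$ have the same $\mathbb G$-triple and different laws. Their projections have $C^Y_t=t$ and $C^Y_t=0$ respectively. Under immersion, Theorem 2 lists all the possibilities.

## 3. Proof of Theorem 1 and Proposition 3

**Lemma 4.** *If $L^1(\mathcal F_\infty)$ is separable, then $\mathbb F$ has a frame.*

*Proof.* Take a maximal family of nonzero, pairwise strongly orthogonal, continuous $L^2$-bounded martingales null at $0$. It is countable by separability, and it satisfies (F1) by stopping.

Next take bounded martingales $Z^n$ whose terminal values are dense in $L^1(\mathcal F_\infty)$. Put
$$\beta=(\Delta Z^n)_n,\qquad D_\mu=\{\beta\ne0\},\qquad \mathcal Z=\mathbb R^{\mathbb N}\setminus\{0\}.$$
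The sets $\{|z_n|>1/j\}$ have finite $M_\mu$-measure and cover $\mathcal Z$. By Doob's inequality, any uniformly integrable martingale $L$ is the a.s. uniform limit of some sequence $Z^{n_j}$. So (F2) holds for $L$ with $\psi^0=0$ and $\psi(z)=\lim_jz_{n_j}$, set to $0$ where there is no finite limit. Local martingales follow by pasting along a localizing sequence. ∎

For a bounded $\mathbb F$-stopping time $T$, put
$$\zeta=X_T^*+[M]_T^{1/2}+\operatorname{Var}(A)_T.$$
If $T\le T_n$, then $E\zeta<\infty$ by (2.1) and Davis's inequality, and we put $\bar\zeta_t=E[\zeta\mid\mathcal F_t]$. In particular ${}^oX$ exists.

We have ${}^o(X^T)={}^oX$ on the $\mathbb F$-predictable set $[0,T]$. All assertions are therefore local, and we may assume $X=X^T$.

### Part (a)

For an $\mathbb F$-stopping time $S$, the increments $X_\infty-X_S$, $A_\infty-A_S$ and $A^p_\infty-A^p_S$ have the same conditional mean given $\mathcal F_S$. By the optional section theorem,
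$$Y_t=A_t^p+E[X_\infty-A^p_\infty\mid\mathcal F_t]. \tag{3.1}$$
Thus $Y=Y_0+L+A^p$ with $L$ a martingale, which proves (a).

We also record that
$$Y_-={}^p(X_-). \tag{3.2}$$
Indeed, if $S_j$ announces a bounded predictable time $S$, then $E[X_{S_j}\mid\mathcal F_{S_j}]\to E[X_{S-}\mid\mathcal F_{S-}]$ in $L^1$, because $|X|\le\zeta$.

### Part (b)

Call $T$ *good* if $\zeta$ and $[L]_T^{1/2}$ are integrable, and $N$, $\langle N\rangle$ and $\bar\zeta_-$ are bounded on $(0,T]$.

Decreasing $T$ decreases $\zeta$ and $\bar\zeta$, so a stopping time smaller than a good time is good. Stopping at high levels gives good times $S_j$ with $P(S_j<j)\le2^{-j}$. Then the times $\inf_{j\ge n}S_j$ are good and increase to infinity. Fix a good $T$, and stop $X$ and $N$ there.

Let $k$ be bounded and $\mathbb F$-predictable, and put $N'=k\cdot N$. The process $N'^*$ is continuous, increasing and $\mathbb F$-adapted. Hence
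$$E[\zeta N'^*_\infty]=E\int_0^T\bar\zeta_-\,dN'^*<\infty. \tag{3.3}$$
Also $\langle Y^c,N\rangle$ has integrable variation, by the Kunita–Watanabe inequality. We claim that
$$E(k\cdot\langle Y^c,N\rangle)_\infty=E\big[X_\infty N'_\infty-(N'\cdot A)_\infty\big]. \tag{3.4}$$

Suppose first that $N'$ is bounded. Since $L^T\in H^1$, the left side equals $E[L_\infty N'_\infty]$. By (3.1), this is $E[(X_\infty-A_\infty^p)N'_\infty]$. Moreover
$$E[A^p_\infty N'_\infty]=E(N'\cdot A^p)_\infty=E(N'\cdot A)_\infty,$$
which gives (3.4). In general, stop $N'$ when $|N'|$ reaches $n$, and let $n\to\infty$. Dominated convergence applies by (3.3).

*Proof of (2.2).* Let $N=\tilde N+\Gamma$ be the $\mathbb G$-decomposition. Then $\langle\tilde N\rangle=[N]=\langle N\rangle$. The integral $k\cdot N$ is the same in both filtrations, by a monotone class argument. With $V=\langle X^c,\tilde N\rangle+X_-\cdot\Gamma$, integration by parts in $\mathbb G$ gives
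$$XN'-N'\cdot A=N'\cdot M+(kX_-)\cdot\tilde N+k\cdot V.$$
The square roots of the brackets of the two local martingales on the right are at most $\zeta N'^*_\infty$ and $\|k\|_\infty\zeta\langle N\rangle_\infty^{1/2}$. Both are integrable, so both local martingales are in $H^1$.

The left side is bounded by $2\zeta N'^*_\infty$. Hence $(k\cdot V)_\infty$ is integrable, and by (3.4) its mean is $E(k\cdot\langle Y^c,N\rangle)_\infty$. This proves (2.2).

*Proof of (2.3).* Put $\Theta=\langle Y^c,N\rangle$. Use (3.4) with $k=1_F1_{(t_j,t_{j+1}]}$ and $F\in\mathcal F_{t_j}$. Since $M$ is a $\mathbb G$-martingale, this gives
$$E[X_{t_{j+1}}\Delta_jN\mid\mathcal F_{t_j}]=E[\Delta_j\Theta\mid\mathcal F_{t_j}]+E\Big[\int_{t_j}^{t_{j+1}}(N_s-N_{t_j})\,dA_s\ \Big|\ \mathcal F_{t_j}\Big].$$
The left side is the $j$-th term of (2.3). The sum of the last terms tends to $0$ in $L^1$, because $N$ is bounded and continuous and $\operatorname{Var}(A)_\infty$ is integrable.

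It remains to see that $\sum_jE[\Delta_j\Theta\mid\mathcal F_{t_j}]\to\Theta_t$ in $L^1$. For a bounded, continuous, increasing, adapted $\Theta$, the squared $L^2$ error is at most $E\sum_j(\Delta_j\Theta)^2$, which tends to $0$. Truncation and differences extend this to continuous adapted processes of integrable variation.

*The formula for $C^Y$.* Localize $Y^c$ in $L^2$. The series $\sum_ih^i\cdot N^i$ converges by Bessel's inequality. Its difference with $Y^c$ is continuous, null at $0$, and strongly orthogonal to every $N^i$. It vanishes by (F1), and taking brackets gives the formula.

### Part (c)

By (F2), on $D_\mu$ we have $\bar\zeta=\psi(\cdot,\beta)$ for a finite $\mathbb F$-predictable function $\psi\ge0$. For $\mathbb F$-predictable $\varphi\ge0$, optional projection gives
$$M_\mu(\varphi\zeta)=M_\mu(\varphi\bar\zeta)=M_\mu(\varphi\psi).$$
So $\zeta$ is $\sigma$-integrable for $M_\mu$ with respect to $\tilde{\mathcal P}(\mathbb F)$, and so are $X$, $X_-$ and $\Delta X$. Since $M_\mu=M_{\lambda^{\mathbb G}}$ on $\tilde{\mathcal P}(\mathbb G)$, both $w$ and $U$ are well defined.

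The tower property, (3.2) and optional projection give
$$U=M_\mu[X-Y_-\mid\tilde{\mathcal P}(\mathbb F)]=M_\mu[\Delta Y\mid\tilde{\mathcal P}(\mathbb F)].$$
Apply (F2) to $L$ and add $\Delta A^p$. This gives $\Delta Y=U'(\cdot,\beta)1_{D_\mu}+U''1_{D_\mu^c}$ with $U',U''$ predictable. By the last display, $U'=U$ holds $M_\mu$-a.e.

Taking predictable projections, and using ${}^p|\Delta Y|<\infty$, we obtain
$$\Delta A^p_t=\int U(t,z)\,\lambda(\{t\},dz)+(1-a_t)U''_t.$$
Since $\{a=1\}\subset D_\mu$ up to evanescence, it follows that
$$\Delta Y=U(\cdot,\beta)1_{D_\mu}+U^01_{D_\mu^c}.$$
The set $\{U^0\ne0\}$ is a countable union of graphs of predictable times, and ${}^p(1_{D_\mu^c})=1-a$. Compensating the two parts of $\sum_sg(\Delta Y_s)$ gives (2.4). ∎

### Proof of Proposition 3

By Stricker's theorem [20], an $\mathbb F$-adapted $\mathbb G$-semimartingale is an $\mathbb F$-semimartingale. As in [1], $C$ is the continuous part of $[X]$ in either filtration. Also $M_\nu=M_{\mu^X}$ on $\tilde{\mathcal P}(\mathbb F)$, which identifies the third characteristic.

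Let $X'=X-X_0-(x1_{|x|>1})*\mu^X$. Write its canonical decompositions as $M'+B$ in $\mathbb G$ and $M''+B''$ in $\mathbb F$. Localize by $\mathbb F$-stopping times $T$ for which $[X']_T$ and $\operatorname{Var}(B'')_T$ are bounded.

The process $\Delta B$ is the $\mathbb G$-predictable projection of $\Delta X'$. By Jensen's inequality $E[B]_T\le E[X']_T$, and so $E[M']_T\le4E[X']_T<\infty$. The same bound holds for $M''$.

For bounded $\mathbb F$-predictable $k$, the integral $k\cdot X'$ is the same in both filtrations. Therefore
$$(k\cdot B)_T=(k\cdot B'')_T+(k\cdot M'')_T-(k\cdot M')_T.$$
This is integrable, with mean $E(k\cdot B'')_T$. Hence $B^p=B''$. ∎

## 4. Theorem 2: necessity

In this section and the next, $\mathbb F$ is immersed in $\mathbb G$. Then $Y^c$ is a $\mathbb G$-local martingale, and $\nu^Y$ is also the $\mathbb G$-compensator of $\mu^Y$. Put $D=J\cup\{\Delta Y\ne0\}$. It follows that
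$$D\text{ meets no }m\text{-null }\mathbb G\text{-predictable set, up to evanescence.} \tag{4.1}$$
In particular $D\subset R$.

We use a standard consequence of immersion:
$${}^o\psi={}^p\psi\quad\text{for every }\mathbb G\text{-predictable }\psi\ge0. \tag{4.2}$$
For $\psi=\xi1_{(s,\infty)}$ with $\xi$ bounded and $\mathcal G_s$-measurable, both sides equal $E[\xi\mid\mathcal F_s]1_{(s,\infty)}$. The general case follows by monotone classes. From (3.2) and (4.2), every $X\in\mathcal H$ satisfies
$$\Delta({}^oX)={}^o(\Delta X). \tag{4.3}$$

We also need elementary facts about quantiles. On $(0,\infty)$, the image of Lebesgue measure under $Q_K^+$ is $K$. Hence, with $\alpha=Q_K^+(u)$,
$$\Phi^+(K,u)=\alpha u+\int(x-\alpha)^+K(dx). \tag{4.4}$$
There is also a function $\varphi=1_{\{x>\alpha\}}+\gamma1_{\{x=\alpha\}}$, with $\gamma\in[0,1]$ and $\gamma=0$ if $\alpha=0$, such that
$$\int\varphi\,dK\le u,\qquad\int x\varphi(x)\,K(dx)=\Phi^+(K,u). \tag{4.5}$$
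For a probability $\pi$, the same statements hold with $\alpha=Q_\pi(u)\in\mathbb R$, and with $\gamma$ chosen so that $\int\varphi\,d\pi=u$. All these objects depend measurably on the measure.

Now assume (I). Since $\mathbb F$ is immersed in $\tilde{\mathbb G}$, we may rename $(\tilde X,\tilde{\mathbb G})$ as $(X,\mathbb G)$, so that $Y={}^oX$. The condition on $Y_0$ is immediate, and $A^Y=A^p$ is Theorem 1(a).

**Proof of (2.5).** Formula (2.2) with $N=Y^c$ gives $C^Y=\langle X^c,Y^c\rangle^p$. By the Kunita–Watanabe inequality, $|d\langle X^c,Y^c\rangle|\le\sqrt{c\,c^Y}\,d\Lambda$. Hence $c^Y\le\sqrt{c^Y}\;{}^p(\sqrt c)$ holds $m$-a.e.

**Proof of (2.6).** By symmetry it suffices to treat the sign $+$. Let $\varphi_t$ be given by (4.5) for $K_t^Y$, and let $\alpha_t=Q^+_{K_t}(u)$. Then $\varphi$ is $\mathbb F$-predictable and $\alpha$ is $\mathbb G$-predictable. For $\mathbb F$-predictable $k\ge0$ vanishing on $J$,
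$$
\begin{aligned}
\int k\,\Phi^+(K^Y,u)\,dm
&=E\sum_tk_t\varphi_t(\Delta Y_t)\Delta Y_t\\
&\le E\sum_tk_t\varphi_t(\Delta Y_t)(\Delta X_t)^+\\
&\le E\sum_tk_t\alpha_t\varphi_t(\Delta Y_t)+E\sum_tk_t1_R(t)(\Delta X_t-\alpha_t)^+\\
&\le\int k\Big(\alpha u+\int(x-\alpha)^+K(dx)\Big)dm\\
&=\int k\;{}^p\big(\Phi^+(K,u)\big)\,dm .
\end{aligned}
$$
The second line uses (4.3) at the jump times of $Y$. The third uses $0\le\varphi\le1$ and $D\subset R$. The fourth uses the $\mathbb G$-compensators of $\mu^Y$ and $\mu^X$, and the last uses (4.4). Since $m$ is $\sigma$-finite on $\mathcal P(\mathbb F)$, (2.6) follows.

**Proof of (2.7).** Let $S$ be an $\mathbb F$-predictable time with graph in $J$, and work on $\{S<\infty\}$. The conditional law of $\Delta Y_S$ is $\pi^Y_S$, given either $\mathcal F_{S-}$ or $\mathcal G_{S-}$. The conditional law of $\Delta X_S$ given $\mathcal G_{S-}$ is $\pi_S$.

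Take $\varphi$ for $\pi^Y_S$, and $\alpha=Q_{\pi_S}(u)$. Then
$$\varphi(\Delta Y_S)\Delta X_S\le\alpha\varphi(\Delta Y_S)+(\Delta X_S-\alpha)^+,$$
so $E[\varphi(\Delta Y_S)\Delta X_S\mid\mathcal G_{S-}]\le\Phi(\pi_S,u)$. By (4.3),
$$\Phi(\pi^Y_S,u)=E[\varphi(\Delta Y_S)\Delta X_S\mid\mathcal F_{S-}]\le E[\Phi(\pi_S,u)\mid\mathcal F_{S-}].$$
Countably many such times exhaust $J$. ∎

## 5. Theorem 2: sufficiency

At each jump of $Y$ we shall draw a quantile level, using only information in $\mathbb F$. The new process then jumps by the quantile of its $\mathbb G$-jump kernel at that level. Conditionally independent noise supplies the unused part of the characteristics.

Quantile couplings appear in [11] and, for Lévy measures, in [19]. The added noise is modelled on decoupled tangent processes [15]. The next lemma is a measurable form of the classical Hardy–Littlewood–Pólya–Calderón majorization theorem. Its proof adapts the inverse transform coupling of Jourdain and Margheriti [12].

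**Lemma 5.** *Let $f,g$ be nonincreasing on an interval $I$ and integrable on its bounded subintervals, with $\int_0^uf\le\int_0^ug$ for all $u\in I$. Assume one of the following:*

1. *$I=(0,\infty)$, $f,g\ge0$ and $f(\infty)=0$;*
2. *$I=(0,1)$ and $\int_If=\int_Ig$.*

*Let $\sigma$ be the image of Lebesgue measure under $f$, restricted to $(0,\infty)$ in case 1. Then there is a sub-Markov kernel $r(y,dv)$ into $I$, Markov in case 2, such that*
$$\int\sigma(dy)\,r(y,\cdot)\le\mathrm{Leb},\qquad\int g(v)\,r(y,dv)=y\quad\sigma\text{-a.e.}$$
*If $f$ and $g$ depend measurably on a parameter, $r$ can be chosen jointly measurable.*

*Proof.* Put $b_+=(g-f)^+$, $b_-=(f-g)^+$ and $\Psi_\pm(u)=\int_0^ub_\pm$. Then $\Psi_-\le\Psi_+$. Let $e=\int_Ib_-\in[0,\infty]$.

Let $\gamma(dv,du)$ be the image of Lebesgue measure on $(0,e)$ under $z\mapsto(\Psi_+^{-1}(z),\Psi_-^{-1}(z))$, with left-continuous inverses. Its marginals have densities $b_+1_{\{\Psi_+<e\}}$ and $b_-$. For $\gamma$-a.e. $(v,u)$ we have $v\le u$, $b_+(v)>0$ and $b_-(u)>0$. Hence $g(v)>f(v)\ge f(u)>g(u)$, and
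$$g(v)-g(u)\ge b_+(v)+b_-(u).$$

Consider the sum of $\gamma(dv,du)/(g(v)-g(u))$ and its mirror image. The sets $\{b_+>0\}$ and $\{b_->0\}$ are disjoint, so this symmetric measure has marginals at most $\mathrm{Leb}$. Add mass on the diagonal to make both marginals equal to $\mathrm{Leb}$, and write the result as $du\,r_0(u,dv)$. By construction,
$$\int g(v)\,r_0(\cdot,dv)=g-b_+1_{\{\Psi_+<e\}}+b_-\quad\text{a.e.}$$

The right side equals $f$, except on $\{b_+>0,\ \Psi_+\ge e\}$, where it equals $g>f$. In case 2 this set is null. In case 1, multiply $r_0(u,\cdot)$ by $f(u)/g(u)$ on it.

Finally, take the image of $du\,r_0(u,dv)$ under $(u,v)\mapsto(f(u),v)$, discard $\{y=0\}$ in case 1, and disintegrate with respect to $\sigma$. Every measure in the construction depends measurably on the parameter, so the disintegrations can be chosen jointly measurable. ∎

Assume (II) from now on.

### Step 1. Integrability

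We use Lenglart's inequality [18] in the following form. Let $V^1,V^2$ be adapted and increasing, null at $0$, with $V^1$ càdlàg. Let $V^2$ be either predictable and càdlàg, or left-continuous. If $EV^1_S\le EV^2_S$ for all bounded stopping times $S$, then
$$P(V^1_T>b)\le b^{-1}E[V^2_T\wedge b]+P(V^2_T\ge b)$$
for all stopping times $T$ and all $b>0$. Integrating in $b$ gives $E\sqrt{V^1_T}\le3E\sqrt{V^2_T}$.

As in Davis's decomposition, consider the $\mathbb G$-predictable set
$$\Xi=\{(\omega,t,x):|x|\le2\sup_{s<t}|\Delta X_s(\omega)|\}.$$
Pathwise, $(|x|1_{\Xi^c})*\mu^X\le2(\Delta X)^*$ and $(x^21_\Xi)*\mu^X\le5[X]_-$. By compensation and Lenglart's inequality, each time $T=T_n$ in (2.1) satisfies
$$E\Big[C_T^{1/2}+\big((x^21_\Xi)*\nu_T\big)^{1/2}+(|x|1_{\Xi^c})*\nu_T\Big]<\infty. \tag{5.1}$$

Since $\Lambda$ is $\mathbb F$-predictable, we may also assume that $\Lambda_T$ is bounded. By (4.5),
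$$\Phi^\pm(K,u)\le\Big(u\int x^21_\Xi\,dK\Big)^{1/2}+\int|x|1_{\Xi^c}\,dK.$$
By (5.1) and the Cauchy–Schwarz inequality for $d\Lambda$, both $\sqrt c$ and $\Phi^\pm(K,u)$ are $m$-integrable on $[0,T]$. Their predictable projections are therefore finite $m$-a.e. Also ${}^p(\int|x|\,d\pi)={}^p|\Delta X|<\infty$.

### Step 2. The jump kernels

The measure $m$ is $\sigma$-finite on $\mathcal P(\mathbb F)$, and $K$ takes values in a standard Borel space. So $K$ has a regular conditional law $\kappa_t$ given $\mathcal P(\mathbb F)$ under $m$. For every Borel $g\ge0$,
$${}^p(g(K))=\int g\,d\kappa\quad m\text{-a.e.} \tag{5.2}$$

Off $J$, define the averaged quantile functions
$$\ell_t^\pm(v)=\int Q^\pm_{K'}(v)\,\kappa_t(dK').$$
On $J$, the measure $\pi_t$ is a function of $K_t$ and of the $\mathbb F$-predictable number $\Delta\Lambda_t$. There we let $\ell_t(v)$ be the corresponding $\kappa_t$-average of $Q_{\pi_t}(v)$.

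These functions are nonincreasing in $v$, and their primitives are the right sides of (2.6) and (2.7). By continuity those inequalities hold for all $u$. On $J$ we also have
$$\int_0^1\ell(v)\,dv={}^p(\Delta A)=\Delta A^Y=\int_0^1Q_{\pi^Y}(v)\,dv.$$

Thus Lemma 5 applies outside an $m$-null $\mathbb F$-predictable set, which we may ignore by (4.1). Apply case 1 to $(Q^\pm_{K^Y},\ell^\pm)$ off $J$, and case 2 to $(Q_{\pi^Y},\ell)$ on $J$. This gives $\mathbb F$-predictable kernels $r^\pm$ and $r$.

Define a $\mathbb G$-predictable Markov kernel $q_t(y,dx)$ as follows.

- For $t\notin J$ and $\pm y>0$, it is the image of $r_t^\pm(|y|,\cdot)$ under $\pm Q^\pm_{K_t}$, with the missing mass placed at $0$.
- For $t\in J$, it is the image of $r_t(y,\cdot)$ under $Q_{\pi_t}$.

The marginal bound in Lemma 5 gives, $m$-a.e.,
$$K^Yq\le K\ \text{ on }\mathbb R\setminus\{0\}\quad\text{off }J,\qquad\qquad \pi^Yq=\pi\quad\text{on }J. \tag{5.3}$$

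Let $J'=\{t\notin J:\nu(\{t\}\times\mathbb R)>0\}$. This set is $\mathbb G$-predictable and has countable sections. It is $m$-null, so it is disjoint from $D$. On $\{x\ne0\}$ define
$$\rho(dt,dx)=1_{(J\cup J')^c}\,\nu(dt,dx)-1_{J^c}\,(K_t^Yq_t)(dx)\,d\Lambda_t.$$
By (5.3), $\rho$ is a nonnegative $\mathbb G$-predictable random measure. It charges no set $\{t\}\times\mathbb R$.

### Step 3. The continuous part

Put $H=\sqrt c\,/\,{}^p(\sqrt c)$ where the denominator lies in $(0,\infty)$, and $H=0$ elsewhere. By (2.5), $H^2c^Y\le c$ holds $m$-a.e. So $H\cdot Y^c$ is a continuous $\mathbb G$-local martingale, and
$$C'=C-H^2\cdot C^Y$$
is continuous and increasing. By (2.5) and Step 1,
$${}^pH=1\quad P\otimes dC^Y\text{-a.e.} \tag{5.4}$$

### Step 4. The extension

Enumerate $D\cup J'$ by $\mathbb G$-stopping times with disjoint graphs. Under $P_\omega$, take the following independent objects:

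- variables $\xi_t$ with law $q_t(\Delta Y_t,\cdot)$ for $t\in D$, and with law $\pi_t$ for $t\in J'$;
- a Poisson random measure $\eta^0$ with intensity $\rho$;
- a continuous centred Gaussian process $V$ with independent increments and variance function $C'$.

Their joint law is measurable in $\omega$. Put
$$\eta=\eta^0+\sum_{t\in D\cup J'}1_{\{\xi_t\ne0\}}\delta_{(t,\xi_t)}.$$
Since $\rho$ charges no fixed time, $\eta$ has a.s. at most one atom at each time.

Let $\mathcal G_t^0$ be generated by $\mathcal G_t$ and the restriction of $(V,\eta)$ to $[0,t]$. Let $\tilde{\mathbb G}$ be the usual augmentation of $(\mathcal G^0_t)$. Càdlàg martingales for $(\mathcal G_t^0)$ remain martingales for $\tilde{\mathbb G}$.

*Immersion.* The $P_\omega$-law of $(V,\eta)$ on $[0,t]$ is $\mathcal G_t$-measurable. So $P(F\mid\mathcal A)$ is $\mathcal G_t$-measurable for each $F\in\mathcal G^0_t$. Hence $\mathbb G$ is immersed in $\tilde{\mathbb G}$.

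*The process $V$.* Stop at $\mathbb G$-stopping times that make $C'$ bounded. Then $V$ and $V^2-C'$ are martingales for $(\mathcal A\vee\mathcal G^0_t)$, and hence for $\tilde{\mathbb G}$. For a bounded continuous $\mathbb G$-martingale $N$, for $s<t$ and $F\in\mathcal G_s^0$,
$$E[1_FV_tN_t]=E[1_FV_sN_t]=E[1_FV_sN_s].$$
Thus $\langle V\rangle=C'$, and $V$ is strongly orthogonal to all continuous $\mathbb G$-local martingales.

*The compensator of $\eta$.* Let $\psi\ge0$ be a $\mathbb G$-predictable function vanishing at $x=0$. Since $\nu^Y$ is the $\mathbb G$-compensator of $\mu^Y$,
$$E[\psi*\eta_\infty]=E\Big[\psi*\rho_\infty+\int1_{J^c}(K_t^Yq_t)(\psi_t)\,d\Lambda_t+\sum_{t\in J}(\pi^Y_tq_t)(\psi_t)+\sum_{t\in J'}\pi_t(\psi_t)\Big].$$
By (5.3) and the definition of $\rho$, this equals $E[\psi*\nu_\infty]$.

Now let $F\in\mathcal G_s^0$, $f=P(F\mid\mathcal A)$ and $\psi'=\psi1_{(s,t]}$. Given $\mathcal A$, the event $F$ is independent of the part of $\eta$ after time $s$. Also $f\psi'$ is $\mathbb G$-predictable. Therefore
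$$E[1_F\,\psi'*\eta_\infty]=E[(f\psi')*\eta_\infty]=E[(f\psi')*\nu_\infty]=E[1_F\,\psi'*\nu_\infty].$$
So $\psi*\eta-\psi*\nu$ is a $\tilde{\mathbb G}$-martingale whenever $E[\psi*\nu_\infty]<\infty$. Take for $\psi$ the localized indicators of Borel sets bounded away from $0$. This shows that $\nu$ is the $\tilde{\mathbb G}$-compensator of $\eta$.

*The process $\tilde X$.* By Lenglart's inequality and (5.1), for $T=T_n$,
$$E(x^2*\eta_T)^{1/2}\le3E\big((x^21_\Xi)*\nu_T\big)^{1/2}+E\big[(|x|1_{\Xi^c})*\nu_T\big]<\infty.$$
Recall that $\int x\,\nu(\{t\},dx)=\Delta A_t$. Hence the local martingale $x*(\eta-\nu)$ exists, and the square root of its bracket at $T$ is at most $(x^2*\eta_T)^{1/2}+\operatorname{Var}(A)_T$. Define
$$\tilde X=X_0+A+H\cdot Y^c+V+x*(\eta-\nu).$$
Its jump measure is $\eta$, and $\langle\tilde X^c\rangle=H^2\cdot C^Y+C'=C$. So $\tilde X\in\mathcal H$, with triple $(A,C,\nu)$.

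### Step 5. The projection of $\tilde X$ is $Y$

Let $\tilde Y={}^o\tilde X$. By (II) and Theorem 1(a), $\tilde Y$ and $Y$ have the same initial value and the same drift.

*Continuous parts.* Note that $\mathbb F$ is immersed in $\tilde{\mathbb G}$. For every continuous $\mathbb F$-local martingale $N$ null at $0$, (2.2) and (5.4) give
$$\langle\tilde Y^c,N\rangle=(H\cdot\langle Y^c,N\rangle)^p=\langle Y^c,N\rangle.$$
Taking $N=\tilde Y^c-Y^c$ shows that $\tilde Y^c=Y^c$.

*Jumps.* Let $S>0$ be a finite $\mathbb F$-stopping time. By (4.3), $\Delta\tilde Y_S=E[\Delta\tilde X_S\mid\mathcal F_S]$. Since $S$ is $\mathcal A$-measurable, $\eta^0$ has a.s. no atom at time $S$.

On $\{S\notin D\}$ we have $E[\Delta\tilde X_S\mid\mathcal A]=\Delta A_S$. Indeed, both sides are the mean of $\pi_S$ on $J'$, and both vanish elsewhere. By (4.2), and since $S\notin J$,
$$\Delta\tilde Y_S={}^p(\Delta A)_S=\Delta A^Y_S=0=\Delta Y_S.$$

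On $\{S\in D\}$ we have $E[\Delta\tilde X_S\mid\mathcal A]=\int x\,q_S(\Delta Y_S,dx)$. By (4.1), (4.2) and (5.2), the conditional law of $K_S$ given $\mathcal F_S$ is $\kappa_S$ on this event. The measure $r_S^+(\Delta Y_S,\cdot)$ is $\mathcal F_S$-measurable. Hence, on $\{S\notin J,\ \Delta Y_S>0\}$,
$$\Delta\tilde Y_S=E\Big[\int Q^+_{K_S}(v)\,r_S^+(\Delta Y_S,dv)\ \Big|\ \mathcal F_S\Big]=\int\ell_S^+(v)\,r_S^+(\Delta Y_S,dv)=\Delta Y_S.$$
The last equality is Lemma 5. Its exceptional set is predictable and $M_{\nu^Y}$-null, so a.s. it contains no jump of $Y$.

The same computation with $(r^-,\ell^-)$ covers negative jumps off $J$. With $(r,\ell)$ it covers $J$, where $\Delta Y$ has conditional law $\pi^Y$.

By optional section, $\Delta\tilde Y=\Delta Y$. The local martingale $\tilde Y-Y$ starts at $0$, has no jumps and has no continuous martingale part. It is therefore zero. ∎

## 6. The remaining hypotheses

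**The closed form (2.2) requires $N$ to be a $\mathbb G$-semimartingale.** Let $N$ be a bounded continuous $\mathbb F$-martingale. Let $\Gamma$ be $\mathbb G$-predictable with integrable variation. Suppose that $\langle({}^oX)^c,N\rangle=(X_-\cdot\Gamma)^p$ for all $X=\xi1_{[s,\infty)}$ with $\xi$ bounded and $\mathcal G_s$-measurable. Taking expectations over $(s,t]$ gives
$$E[\xi(N_t-N_s)]=E[\xi(\Gamma_t-\Gamma_s)].$$
So $N-\Gamma$ is a $\mathbb G$-martingale.

**The integrability in (2.1) cannot be dropped.** Let $\mathbb F$ be generated by a Brownian motion $W$. Let $\theta$ be independent of $W$, with $P(\theta=n)=2^{-n}$ for $n\ge1$, and enlarge $\mathbb F$ initially by $\theta$ to get $\mathbb G$. Let $W^{(n)}$ be the step process, started at $0$, that is reset to $W$ whenever their distance reaches $4^{-n}$. Put
$$X=W^{(0)}+2^\theta\big(W^{(\theta)}-W^{(\theta-1)}\big).$$
Then $X$ is $\mathbb G$-predictable with finite variation, so $C=0$. The difference $X-W$ is bounded, and both immersion and predictable representation hold. Yet
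$${}^oX=W^{(0)}+\sum_{n\ge1}\big(W^{(n)}-W^{(n-1)}\big)=W.$$
So (2.2) and (2.5) both fail.

**Immersion cannot be dropped from Theorem 2.** Let $s$ be the time at which a Brownian motion has absolute mean $1$. Let $\mathbb F$ be any filtration that is trivial before $s$, and let $Y$ be *any* centred $\mathbb F$-martingale with $|Y|\le1$.

Enlarge the probability space to carry a sign $\varepsilon$ with $E[\varepsilon\mid\mathcal F_\infty]=Y_\infty$, and a Brownian motion $W$ independent of $\mathcal F_\infty\vee\sigma(\varepsilon)$. Put
$$X=\varepsilon\operatorname{sgn}(W_s)\,W.$$
Let $\mathbb G$ be generated by $X$ and, from time $s$ on, also by $\mathcal F_\infty$.

The sign $\varepsilon\operatorname{sgn}(W_s)$ is fair and independent of $W$, and the increments of $X$ after $s$ are independent of $\mathcal G_s$. So $X$ is a $\mathbb G$-Brownian motion. For $t\ge s$,
$$E[X_t\mid\mathcal F_t]=E[\varepsilon|W_s|\mid\mathcal F_t]=Y_t,$$
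and both sides vanish for $t<s$. Thus, without immersion, the Brownian triple $(0,t,0)$ is compatible with every such $Y$, whatever its volatility and jump kernel after time $s$.

## References

1. T. R. Bielecki, J. Jakubowski, M. Jeanblanc, M. Niewęgłowski, Semimartingales and shrinkage of filtration, *Ann. Appl. Probab.* 31 (2021), 1376–1402; arXiv:1803.03700.
2. M. Fujisaki, G. Kallianpur, H. Kunita, Stochastic differential equations for the non linear filtering problem, *Osaka J. Math.* 9 (1972), 19–40.
3. B. Grigelionis, On stochastic equations of nonlinear filtering of random processes, *Liet. Mat. Rink.* 12 (1972), no. 4.
4. J. Szpirglas, G. Mazziotto, Modèle général de filtrage non linéaire et équations différentielles stochastiques associées, *Ann. Inst. H. Poincaré B* 15 (1979).
5. R. Liptser, A. Shiryaev, *Theory of Martingales*, Kluwer, 1989, Chapter 4.
6. E. Bandini, A. Calvia, K. Colaneri, Stochastic filtering of a pure jump process with predictable jumps and path-dependent local characteristics, *Stochastic Process. Appl.* 151 (2022), 396–435.
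7. P. Gapeev, M. Jeanblanc, D. Wu, Projections of martingales in enlargements of Brownian filtrations under Jacod's equivalence hypothesis, *Electron. J. Probab.* 26 (2021), no. 136.
8. P. Brémaud, M. Yor, Changes of filtrations and of probability measures, *Z. Wahrsch. Verw. Gebiete* 45 (1978).
9. A. Aksamit, L. Li, Projections, pseudo-stopping times and the immersion property, arXiv:1409.0298.
10. V. Strassen, The existence of probability measures with given marginals, *Ann. Math. Statist.* 36 (1965).
11. P. Strack, K. H. Yang, Privacy-preserving signals, *Econometrica* 92 (2024), 1907–1938.
12. B. Jourdain, W. Margheriti, A new family of one dimensional martingale couplings, arXiv:1808.01390.
13. C. Kardaras, J. Ruf, Filtration shrinkage, the structure of deflators, and failure of market completeness, arXiv:1912.04652.
14. C. Liu, A. Neufeld, Compactness criterion for semimartingale laws and semimartingale optimal transport, arXiv:1607.03312, Appendix.
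15. S. Kwapień, W. Woyczyński, *Random Series and Stochastic Integrals: Single and Multiple*, Birkhäuser, 1992.
16. J. Jacod, A. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
17. S. He, J. Wang, J. Yan, *Semimartingale Theory and Stochastic Calculus*, Science Press and CRC Press, 1992.
18. E. Lenglart, Relation de domination entre deux processus, *Ann. Inst. H. Poincaré B* 13 (1977).
19. J. González Cázares, D. Kramer-Bang, A. Mijatović, Asymptotically optimal Wasserstein couplings for the small-time stable domain of attraction, arXiv:2411.03609.
20. C. Stricker, Quasimartingales, martingales locales, semimartingales et filtration naturelle, *Z. Wahrsch. Verw. Gebiete* 39 (1977).
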